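# Bordered Floer homology and immersed curves via pairs of flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselman, Rasmussen and Watson showed that the bordered Floer invariant of a three-manifold with torus boundary is a collection of immersed curves with local systems. The collection is independent of the boundary parametrization, and it computes $\widehat{HF}$ of a gluing by Lagrangian intersection. We give a short proof of these statements. We regard a type D structure as a complex with a four-step filtration. Handleslides show that this complex is acyclic, and one lemma about pairs of flags then gives both existence and uniqueness of the curves.

## 1. Introduction

The bordered Floer homology of Lipshitz, Ozsváth and Thurston [LOT1] assigns a type D structure $\widehat{CFD}(M,\alpha,\beta)$ to a three-manifold $M$ whose torus boundary is parametrized by $(\alpha,\beta)$. Hanselman, Rasmussen and Watson [HRW1] found that this algebraic object amounts to a collection of curves in the punctured boundary. This paper gives a simpler proof of their result.

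### 1.1. The curve invariant

Let $T_M$ be the complement of the origin in $H_1(\partial M;\mathbb R)/H_1(\partial M;\mathbb Z)$. A *multicurve* is a finite collection of essential closed curves carrying local systems. A multicurve $\gamma$ in a parametrized punctured torus determines a type D structure $N(\gamma)$; see Section 2.2. We prove Theorems 1.1 and 1.2 of [HRW1] in the following form.

**Theorem 1.1.** *There is an immersed multicurve $\widehat{HF}(M)$ in $T_M$ whose type D structure, read in any parametrization $(\alpha,\beta)$, is homotopy equivalent to $\widehat{CFD}(M,\alpha,\beta)$. It is an invariant of $M$ up to regular homotopy of curves and isomorphism of local systems.*

**Theorem 1.2.** *Let $h\colon\partial M_1\to\partial M_0$ be an orientation reversing homeomorphism, and let $\bar h$ be its composition with the elliptic involution. Put $\gamma_i=\widehat{HF}(M_i)$. Then*
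$$\widehat{HF}(M_0\cup_hM_1)\cong HF(\gamma_0,h\gamma_1)\cong HF(\gamma_0,\bar h\gamma_1),$$
*where $HF$ is Lagrangian intersection Floer homology in $T_{M_0}$.*

### 1.2. A structure theorem

As in [HRW1], the proof passes through *extendable* type D structures.

**Theorem 1.3.** *The type D structure $\widehat{CFD}(M,\alpha,\beta)$ is extendable.*

**Theorem 1.4.** *The assignment $\gamma\mapsto N(\gamma)$ is a bijection from equivalence classes of multicurves to homotopy equivalence classes of extendable type D structures.*

We will see that a type D structure is extendable exactly when a certain filtered complex $W$ is acyclic. For a three-manifold, $W$ is the Floer complex of a diagram that has no generators after some handleslides. This proves Theorem 1.3.

The spectral sequence of $W$ puts two flags on each idempotent summand of the type D structure, and it matches their successive quotients in pairs. A multicurve is a splitting of these data. Theorem 1.4 follows by inserting one subspace at a time until the flags cannot be refined further.

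### 1.3. Relation with earlier work

In [HRW1], extendability is proved using holomorphic curves that cross the basepoint, following [LOT1, Chapter 11]. Existence of the curves uses train tracks and an arrow sliding algorithm. Uniqueness is a separate argument with test objects, and the pairing theorem comes from matching a box tensor product with a count of bigons. Kotelskiy, Watson and Zibrowius [KWZ] extend arrow sliding to other surfaces; see [Ha] for a recent survey. None of these four arguments is used here.

The closest precedent for Section 3 is the classification of objects in Fukaya categories of surfaces by Haiden, Katzarkov and Kontsevich [HKK]. Our flag systems are essentially their representations of nets, and Lemma 3.2 is a version of their classification. Refining one filtration by another until the process stops is an older idea; compare [GP, NR, Oo]. What we add is the arrangement of the proof: a single square-zero map undoes each refinement, and the same induction gives uniqueness.

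The block matrix defining $W$ appears in [HRW1, §3.2]. Computations of morphism spaces from overlaps of curves appear in [ALP, KWZ], and the graph in Section 4 is the fibre product of Stallings [St]. Symmetry under the elliptic involution is a theorem of [HRW2], whose strategy we follow in the Appendix. We have not seen the handleslide proof of Theorem 1.3 elsewhere.

**Organization.** Section 2 sets up the algebra, lists the facts we import from bordered theory, and proves Theorem 1.3. Section 3 proves Theorem 1.4, and Section 4 computes morphism spaces. Section 5 proves Theorem 1.1 and the first isomorphism of Theorem 1.2. The Appendix serves only to replace $h$ by $\bar h$.

**Conventions.** Coefficients are in $\mathbb F=\mathbb Z/2$, and vector spaces are finite dimensional. Three-manifolds are compact, connected and oriented. We do not discuss gradings.

## 2. Bordered invariants as filtered complexes

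### 2.1. Modules over the torus algebra

The torus algebra $\mathcal A$ is the algebra of upper triangular $4\times4$ matrices $(a_{ij})_{0\le i,j\le3}$ with $a_{00}=a_{22}$ and $a_{11}=a_{33}$. Its usual basis is
$$\iota_0=e_{00}+e_{22},\qquad \iota_1=e_{11}+e_{33},\qquad \rho_{i+1\cdots j}=e_{ij}\quad(i<j).$$
A type D structure $N$ consists of spaces $V_0,V_1$ and a differential $\delta=\sum\rho_I\otimes D_I$, where $\rho_\varnothing=1$. Put $V_2=V_0$ and $V_3=V_1$, and define
$$W=W(N)=V_0\oplus V_1\oplus V_2\oplus V_3,\qquad W_{\ge i}=\bigoplus_{j\ge i}V_j.$$
Let $d\colon W\to W$ have entries $D_{i+1\cdots j}\colon V_i\to V_j$ for $i\le j$, with $D_\varnothing$ on the diagonal. The structure equation for $N$ is $d^2=0$. The complex $\operatorname{Mor}(N,N')$ consists of the filtered maps $f\colon W\to W'$ whose diagonal entries satisfy $f_{00}=f_{22}$ and $f_{11}=f_{33}$. Its differential is $f\mapsto d'f+fd$.

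We call $N$ *reduced* if $D_\varnothing=0$. By cancellation, every type D structure is homotopy equivalent to a reduced one. A null-homotopic map between reduced structures has zero diagonal, so a homotopy equivalence between reduced structures is an isomorphism.

An *extension* of $N$, in the sense of [HRW1, §3.1], is a choice of further maps $D_I$, one for each of the sixteen strings $I=(i+1,\dots,3,0,1,\dots,j)$. For each such $I$, the sum $\sum_{I=JK}D_KD_J$ must be the identity if $I$ has length four, and zero otherwise. Regard these maps as the entries $V_i\to V_j$ of an endomorphism $s$ of $W$. The conditions then read $ds+sd=1$. Therefore

$$N\text{ is extendable}\iff W(N)\text{ is acyclic.}$$

### 2.2. Multicurves

Let $T=(\mathbb R^2\setminus\mathbb Z^2)/\mathbb Z^2$. Cutting along the vertical arc $\alpha$ and the horizontal arc $\beta$ gives a square. Number its right, bottom, left and top sides $0,1,2,3$. A parametrization of $\partial M$ is a basis $(\alpha,\beta)$ of $H_1(\partial M)$ with $\beta\cdot\alpha=1$. It identifies $T$ linearly with $T_M$, with $\alpha$ vertical and $\beta$ horizontal.

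A multicurve $\gamma=(\Gamma,L)$ is a closed one-manifold $\Gamma$ with a local system $L$ and a map to $T$ that is homotopically nontrivial on each component. We write $\gamma^*=(\Gamma,L^*)$. Equivalence of multicurves is generated by homotopy and by pushing $L$ forward along a finite covering $\Gamma\to\Gamma'$ over $T$.

Each class has a *normal* representative, in which no component is a proper power and no two are homotopic as unoriented curves. Since roots in a free group are unique, this representative is unique up to homotopy and isomorphism of local systems.

An immersed multicurve is *taut* if $\alpha\cup\beta$ cuts it into embedded arcs, called *chords*, each joining two different sides of the square. Every multicurve is homotopic to a taut one. The chords of a component spell out its cyclically reduced word, so homotopic taut curves are regularly homotopic.

For taut $\gamma$, call the points of $\Gamma$ lying over $\alpha\cup\beta$ *crossings*. Define $N(\gamma)$ as follows.

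- $V_0$ is the sum of the fibres of $L$ at the crossings on $\alpha$, and $V_1$ is the sum of those on $\beta$.
- A chord joining sides $i<j$ is directed from $i$ to $j$ and labelled $I=i+1\cdots j$. It contributes its parallel transport to $D_I$.

Then $W$ is a direct sum of acyclic two-term complexes $W_c$, one for each chord $c$. So $N(\gamma)$ is reduced and extendable. Its isomorphism class depends only on the equivalence class of $\gamma$.

### 2.3. Facts from bordered theory

We use the following standard results, with the orientation conventions of [HRW1, §2.2].

**(B1) Orientation reversal.** The structure $\widehat{CFD}(-M,\beta,\alpha)$ is obtained from $\widehat{CFD}(M,\alpha,\beta)$ by transposing $d$ and renumbering $i\mapsto3-i$. To see this, reverse the orientations of the Heegaard surface and of the $\mathbb R$ factor in the moduli spaces of [LOT1]. On curves, this operation dualizes the local system and reflects in the line $y=x$.

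**(B2) Dehn twists** [LOT2, Theorem 2 and §10]. Suppose that $N$ is a reduced model for $\widehat{CFD}(M,\alpha,\beta)$. Tensoring with the Dehn twist bimodule, whose generators are $p,q,r$, gives a model for $\widehat{CFD}(M,\alpha,\beta+\alpha)$. Its summands are $pV_0$ and $qV_1\oplus rV_0$, and its differential is
$$\begin{aligned}
\delta(px)&=\rho_1\otimes qD_1x+\rho_{123}\otimes(rD_{12}+qD_{123})x+\rho_3\otimes(rD_2+qD_{23})D_3x,\\
\delta(qy)&=\rho_{23}\otimes(rD_2+qD_{23})y,\\
\delta(rx)&=\rho_2\otimes px+1\otimes qD_3x.
\end{aligned}$$

**(B3) Gluing** [LOT3, Theorem 1]. If $(\alpha,\beta)$ parametrizes $\partial M_1$, then
$$\widehat{HF}(M_0\cup_hM_1)\cong H_*\operatorname{Mor}\big(\widehat{CFD}(-M_0,h\alpha,h\beta),\ \widehat{CFD}(M_1,\alpha,\beta)\big).$$

**(B4) Sutured diagrams.** When two bordered sutured diagrams are glued, the box tensor product of their type A and type D modules computes the sutured Floer homology of the union [Za, Theorem 1]. Admissible sutured diagrams related by isotopies and handleslides have the same Floer homology [Ju].

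### 2.4. The proof of Theorem 1.3

Let $\mathcal H$ be a provincially admissible diagram for $(M,\alpha,\beta)$, with surface $\Sigma$, basepoint $z$ and $\beta$-circles $\beta_1,\dots,\beta_g$.

Define a second diagram $\mathcal P$. Its surface is a torus with one boundary circle, and its two $\alpha$-arcs cut this surface into a disk. Its only $\beta$-circle $\beta_0$ is parallel to the boundary. There are four rectangular regions along the boundary, one of which contains $z$. Put a basepoint $w$ in the one remaining region, and treat both basepoints as sutures.

The diagram $\mathcal P$ is nice and has four generators $x_0,\dots,x_3$. Counting rectangles shows that the only operations in its type A module are $x_i\cdot\rho_{i+1\cdots j}=x_j$. The box tensor product of this module with $\widehat{CFD}(\mathcal H)$ is exactly $W$. By (B4),
$$H_*(W)\cong SFH(\mathcal P\cup\mathcal H).$$
(If $\mathcal H$ is nice, as in [LOT1, Chapter 8], one can also see this directly: the two differentials count the same empty bigons and rectangles.)

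Cutting $\Sigma$ along $\beta_1,\dots,\beta_g$ leaves a planar surface. Hence sliding $\beta_0$ twice over each $\beta_i$ turns it into a small circle around $z$. This circle meets no $\alpha$-curve, so the new diagram has no generators.

It remains to check that the new diagram is admissible. The region just outside the small circle contains $w$ and all of the $\mathcal P$ side. A periodic domain therefore vanishes there and inside the circle, so it is a provincial periodic domain of $\mathcal H$. Thus the diagram is admissible, and $H_*(W)=0$ by (B4). ∎

## 3. Classifying extendable type D structures

### 3.1. Splitting pairs of flags

The *pieces* of a flag are its nonzero successive quotients.

**Definition 3.1.** A *flag system* consists of finitely many vector spaces with two flags each, a partition of all the pieces into pairs $\{P,P'\}$, and an isomorphism $\varphi\colon P\to P'$ for each pair.

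A *splitting* is a decomposition of each space into a direct sum of nonzero subspaces, called *blocks*, satisfying two conditions:

1. Every term of every flag is a sum of blocks. (Each piece is then identified with a sum of blocks.)
2. Each $\varphi$ carries blocks onto blocks.

A splitting determines a graph with a local system. The vertices are the blocks, and each block is its own fibre. Whenever $\varphi$ carries a block of $P$ onto a block of $P'$, we draw an edge with transport $\varphi$ and label its ends $P$ and $P'$. A block occurs in one piece of each of its two flags, so the graph is a closed one-manifold.

**Lemma 3.2.** *Every flag system has a splitting. Moreover, there is a labelled closed one-manifold $\Gamma_0$ with a local system $L_0$ such that the graph of every splitting covers $\Gamma_0$, preserving labels, and its local system pushes forward to $L_0$.*

*Proof.* We use downward induction on the number of pieces, which is at most twice the total dimension. Let $F$ and $G$ be the two flags on a space $V$, taken in either order and indexed increasingly. Call $P=F_a/F_{a-1}$ *broken* if, for some $b$, the image $S$ of $F_a\cap G_b$ in $P$ is neither $0$ nor $P$. In any decomposition satisfying condition 1, $S$ is the sum of those blocks of $P$ that lie in $G_b$.

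*Case 1: no piece is broken.* Any two flags on a vector space have a common adapted decomposition. In such a decomposition, all the blocks of $P$ lie in a single piece $Q=G_b/G_{b-1}$, and conversely. The resulting identification $P\cong Q$ does not depend on the decomposition, since it is induced by the surjections of $F_a\cap G_b$ onto $P$ and $Q$.

Merge the blocks of each piece into one. Condition 2 is then automatic, so we have a splitting; call its graph $(\Gamma_0,L_0)$. For any other splitting, sending each block to the pair $(P,Q)$ that contains it gives the required covering.

*Case 2: some piece $P$ is broken.* Let $b$ and $S$ be as above. Insert the preimage of $S$ into $F$, and insert the preimage of $\varphi(S)$ into the flag containing $P'$. Use $\varphi$ to pair $S$ with $\varphi(S)$, and $P/S$ with $P'/\varphi(S)$. This new system has more pieces, so the lemma holds for it.

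A splitting of the old system is also a splitting of the new one, with the same graph and local system, because $S$ is a sum of blocks. This proves the second assertion.

For the first, choose a splitting of the new system. Write $P=S\oplus C$, where $C$ is the sum of the blocks of $P$ that do not lie in $G_b$. The map $\varphi$ is triangular, so
$$\varphi=\psi\,(1+n),$$
where $\psi\colon P\to P'$ carries blocks onto blocks and $n$ maps $C$ to $S$. Extend $n$ by zero on the other blocks of $V$. Then
$$n(V)\subset F_a\cap G_b,\qquad n(F_{a-1}+G_b)=0.$$
Hence $n^2=0$, and $u=1-n$ preserves both old flags and induces the identity on every old piece except $P$. On $P$ we have $\varphi u=\psi$. Replacing each block $B$ of $V$ by $u(B)$ therefore gives a splitting of the old system. ∎

### 3.2. The flag system of a type D structure

Let $N$ be reduced, and write $w_i$ for the $V_i$-coordinate of $w\in W$. For $0\le i<j\le3$, define the linear relation
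$$R_{ij}=\{(w_i,(dw)_j): w\in W_{\ge i},\ dw\in W_{\ge j}\}\subset V_i\times V_j.$$

**Lemma 3.3.** *Let $\gamma$ be a taut multicurve whose fibres at the crossings give direct sum decompositions of $V_0$ and $V_1$. Suppose that, for every chord from side $i$ to side $j$, the graph of its transport lies in $R_{ij}$. Then $N\cong N(\gamma)$.*

*Proof.* Take a chord $c$ from side $i$ to side $j$, with initial fibre $B$ and transport $\varphi$. By hypothesis there is a linear map $\lambda\colon B\to W_{\ge i}$ with
$$(\lambda x)_i=x,\qquad d\lambda x\in W_{\ge j},\qquad (d\lambda x)_j=\varphi x.$$
Map $W_c$ to $W(N)$ by $x\mapsto\lambda x$ and $\varphi x\mapsto d\lambda x$. Summing over all chords gives a filtered chain map whose diagonal entries are the identity. This is an isomorphism of type D structures. ∎

Now suppose that $N$ is also extendable. With $W_{\ge4}=0$, put
$$Z_i^j=\{w_i: w\in W_{\ge i},\ dw\in W_{\ge j}\},\qquad B_j^i=\{(dw)_j: w\in W_{\ge i},\ dw\in W_{\ge j}\}.$$
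On $V_i$ these subspaces form a flag
$$0=B_i^i\subset\dots\subset B_i^0=Z_i^4\subset\dots\subset Z_i^{i+1}=V_i.$$
The outer equalities hold because $N$ is reduced, and the middle one because $W$ is acyclic.

The relation $R_{ij}$ has domain $Z_i^j$ and image $B_j^i$. It contains $(x,0)$ exactly when $x\in Z_i^{j+1}$, and $(0,y)$ exactly when $y\in B_j^{i+1}$. So it is the preimage of the graph of an isomorphism
$$\varphi_{ij}\colon Z_i^j/Z_i^{j+1}\longrightarrow B_j^i/B_j^{i+1}.$$
Since $V_2=V_0$ and $V_3=V_1$, each of $V_0$ and $V_1$ carries two flags, and we have a flag system. An isomorphism of type D structures induces an isomorphism of flag systems through its diagonal entries.

The graph of a splitting of this system is a taut multicurve. Place the blocks of $V_0$ on $\alpha$ and those of $V_1$ on $\beta$, and draw each edge coming from $\varphi_{ij}$ as a chord from side $i$ to side $j$.

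### 3.3. The proof of Theorem 1.4

Let $N$ be extendable; we may assume it is reduced. By Lemma 3.2 its flag system has a splitting. The corresponding multicurve $\gamma$ satisfies the hypothesis of Lemma 3.3, so $N\cong N(\gamma)$.

For any taut $\gamma$, the fibres at the crossings split the flag system of $N(\gamma)$, and the multicurve of this splitting is $\gamma$. If $N(\gamma)$ and $N(\gamma')$ are homotopy equivalent, they are isomorphic. Thus $\gamma$ and $\gamma'$ come from two splittings of one flag system. By Lemma 3.2 they have a common pushforward, so they are equivalent. ∎

## 4. Morphisms as intersections

### 4.1. Intersection Floer homology

The Floer complex of $\gamma=(\Gamma,L)$ and $\gamma'=(\Gamma',L')$ has a summand $L_x\otimes L'_x$ for each intersection point $x$. Its differential counts immersed bigons, each acting by parallel transport along its two sides. The homology $HF(\gamma,\gamma')$ is the same in all unobstructed admissible positions; this is standard, see [Ab] and [HRW1, §4.1]. We define it using one convenient position.

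Take normal representatives, and realize them as geodesics for a complete hyperbolic metric with a funnel at the puncture. If a component is common to both, displace one copy slightly so that it crosses the other twice in their annular cover.

In the universal cover, two lifts with different axes meet once if they are *linked*, meaning that their endpoints at infinity alternate. Otherwise they are disjoint. So the only bigons are the two between each common component and its displacement. Together these have the kernel and cokernel of $1+\mu$, where $\mu$ is the monodromy of $L\otimes L'$. Hence
$$HF(\gamma,\gamma')\cong\bigoplus_{(\ell,\ell')}L_\ell\otimes L'_{\ell'}\ \oplus\ \bigoplus_C H^*(C;L\otimes L').\tag{4.1}$$
Here $(\ell,\ell')$ runs over linked pairs of lifts modulo deck transformations, and $C$ runs over common components.

### 4.2. The morphism complex

**Proposition 4.1.** $H_*\operatorname{Mor}(N(\gamma),N(\gamma'))\cong HF(\gamma^*,\gamma')$.

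*Proof.* Take $\gamma$ and $\gamma'$ normal and taut. Let $\operatorname{Filt}(W,W')$ be the complex of all filtered maps. There is an exact sequence
$$0\to\operatorname{Mor}\to\operatorname{Filt}(W,W')\xrightarrow{\ \Delta\ }\operatorname{Hom}(V_0,V_0')\oplus\operatorname{Hom}(V_1,V_1')\to0,$$
where $\Delta f=(f_{00}+f_{22},\,f_{11}+f_{33})$ and the last term has zero differential. So $H_*\operatorname{Mor}$ is the sum of the kernel and cokernel of the map $\Delta_*$ induced on homology.

Form a graph $X$. It has a vertex for each pair of chords $(c,c')$ of $\gamma$ and $\gamma'$. It has an edge for each pair of crossings on the same arc, joining the pair of chords on one side of that arc to the pair on the other side. The valence of $(c,c')$ is the number of sides of the square that $c$ and $c'$ share. The graph carries the local system $\operatorname{Hom}(L,L')$, and the target of $\Delta$ is its space of one-cochains.

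The source of $\Delta$ is the sum of the complexes $\operatorname{Filt}(W_c,W'_{c'})$. Let $c$ run from side $a$ to side $b$, and $c'$ from $a'$ to $b'$. Suppress the factor $\operatorname{Hom}(L_c,L'_{c'})$, and write $[ij]$ for the map sending the end $i$ of $c$ to the end $j$ of $c'$. The complex is spanned by those $[ij]$ with $i\le j$, and its differential is
$$[ba']\mapsto[aa']+[bb'],\qquad [aa']\mapsto[ab'],\qquad [bb']\mapsto[ab'].$$
It is acyclic except in two cases, in each of which the homology is one dimensional:

- if $a\le a'<b\le b'$, the homology is generated by $[aa']+[bb']$;
- if $a'<a\le b'<b$, it is generated by $[ab']$.

Call the vertex *active* in these cases. The generator has diagonal entry $1$ at each shared side. Therefore $\Delta_*$ is the cochain complex of $X$ relative to its inactive vertices. The inequalities say the following.

- A vertex of valence two is always active.
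- A vertex of valence zero is active exactly when the ends of $c$ and $c'$ alternate.
- At a vertex of valence one, let $s$ be the shared side, and let $p$ and $p'$ be the other sides of $c$ and $c'$. The vertex is active exactly when $s,p,p'$ are in clockwise order.

The universal cover of $T$ is a tree of squares. Components of $X$ correspond to deck orbits of pairs of lifts $(\ell,\ell')$ that pass through a common square, and each component records the squares that they share. Lifts with no common square are unlinked. There are three kinds of component.

*A point* contributes a copy of $\operatorname{Hom}(L_\ell,L'_{\ell'})$ if the lifts are linked, and zero otherwise.

*An interval* contributes a copy if its ends are both active or both inactive, and zero otherwise. Activity records whether $\ell$ branches off to the left or the right of $\ell'$, as seen when travelling towards that end. The two directions of travel are opposite, so the answers agree exactly when $\ell$ has changed sides, that is, when the lifts are linked.

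*A circle* is a common component $C$, and contributes $H^*(C;\operatorname{Hom}(L,L'))$.

The total is (4.1) for $\gamma^*$ and $\gamma'$. ∎

## 5. Curves as three-manifold invariants

By Theorems 1.3 and 1.4, $\widehat{CFD}(M,\alpha,\beta)$ determines a multicurve, which we transfer to $T_M$ and call $\gamma(M,\alpha,\beta)$. The reflection in (B1) exchanges the two parametrizing arcs, so in $T_M$ we have
$$\gamma(-M,\beta,\alpha)=\gamma(M,\alpha,\beta)^*.\tag{5.1}$$

**Proposition 5.1.** $\gamma(M,\alpha,\beta+\alpha)=\gamma(M,\alpha,\beta)$.

*Proof.* Draw $\gamma=\gamma(M,\alpha,\beta)$ with straight chords. The arc $\beta+\alpha$ is the diagonal of the square from bottom left to top right. The square for the new parametrization is obtained by cutting along this diagonal and gluing the two triangles along $\beta$. Its sides $0$ and $2$ are the old ones. Its sides $1$ and $3$ are the diagonal edges of the upper and lower triangles, respectively.

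Apply (B2) to $N(\gamma)$, and cancel the arrow $rx\to qD_3x$ for every chord labelled $3$. The surviving generators $rx$ and $qy$ correspond to the heads of the chords labelled $2,12,23,123$. These are exactly the chords that meet the diagonal, and we place each generator at that meeting point.

The only other arrows into a cancelled generator have the form $px\xrightarrow{\rho_1}qy$. If $qy$ cancels against $rx'$, such an arrow becomes $px\xrightarrow{\rho_{12}}px'$.

We can now compare the chords of $\gamma$ in the new square with the remaining arrows. In the table, the diagonal divides each chord that meets it into a first and a second half.

| Old chords forming the new chord | New sides | Arrow |
|---|---|---|
| first half of a $12$ or $123$ | $0,3$ | $\rho_{123}$ out of $px$ |
| second half of a $2$ or $12$ | $1,2$ | $\rho_2$ out of $rx$ |
| a $1$, and second half of a $23$ or $123$ | $0,1$ | $\rho_1$ out of $px$ |
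| a $1$, and a $3$ | $0,2$ | $\rho_{12}$ out of $px$ |
| second half of a $23$ or $123$, and first half of a $2$ or $23$ | $1,3$ | $\rho_{23}$ out of $qy$ |
| a $3$, and first half of a $2$ or $23$ | $2,3$ | $\rho_3$ out of $px$ |

The first two rows are the new chords that miss $\beta$. The last four are the four possibilities at a crossing on $\beta$. Every remaining arrow occurs once, and its coefficient is the parallel transport along the corresponding chord. So the same immersed curve $\gamma$ is taut in the new square and represents $\widehat{CFD}(M,\alpha,\beta+\alpha)$ there. ∎

*Proof of Theorem 1.1.* Apply Proposition 5.1 to $(-M,\beta,\alpha)$ and use (5.1). This gives $\gamma(M,\alpha+\beta,\beta)=\gamma(M,\alpha,\beta)$. The two moves generate $SL_2(\mathbb Z)$, so $\gamma(M,\alpha,\beta)$ is independent of the parametrization. Define $\widehat{HF}(M)$ to be its taut normal representative. By Section 2.2, and because neither move changes the immersed curve, it is well defined up to regular homotopy and isomorphism of local systems. ∎

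*Proof of Theorem 1.2.* By (5.1), the two type D structures in (B3) are represented in $T_{M_0}$ by $\gamma_0^*$ and $h\gamma_1$. Proposition 4.1 gives
$$\widehat{HF}(M_0\cup_hM_1)\cong HF(\gamma_0,h\gamma_1).$$
The second isomorphism follows from Proposition A.1 below. ∎

## Appendix A. The elliptic involution

Let $E$ be the involution $v\mapsto-v$ of the punctured torus.

**Proposition A.1.** *The multicurve $\widehat{HF}(M)$ is fixed by $E$.*

We need one more fact from bordered theory. By [LOT3, Theorem 2] and [LOT2, Corollary 1.1],
$$\widehat{CFD}(M,\alpha,\beta)\simeq K\big(\widehat{CFD}(-M,\beta,\alpha)\big),\qquad K(N)=\operatorname{Mor}\big(N,\widehat{CFDD}(\mathbb I)\big).\tag{A.1}$$
The identity bimodule has one generator in each idempotent, and its differential is $\rho_1\sigma_3+\rho_2\sigma_2+\rho_3\sigma_1+\rho_{123}\sigma_{123}$ [LOT2, §10].

Explicitly, $K(N(\gamma))$ has a copy $v^J$ of $L_v^*$ for each crossing $v$ and each basis element $\rho_J$ that starts in the idempotent of $v$. This copy lies in the idempotent where $\rho_J$ ends. The differential is
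$$\delta v^J=\sum_{u\xrightarrow{I}v}1\otimes u^{IJ}+\rho_3\otimes v^{J1}+\rho_2\otimes v^{J2}+\rho_1\otimes v^{J3}+\rho_{123}\otimes v^{J123}.$$
The sum is over chords, and a term is omitted when the product in its superscript vanishes.

For reduced $N$, let $\Theta N$ be obtained by adding $D_1D_2D_3$ to $D_{123}$. Let $\tau(x,y)=(-y,-x)$; this reflection exchanges sides $0\leftrightarrow1$ and $2\leftrightarrow3$.

**Lemma A.2.** $K(N(\gamma))\simeq\Theta N(\tau\gamma^*)$.

*Proof.* Write $x,x'$ for crossings on $\alpha$ and $y,y'$ for crossings on $\beta$. Unlabelled arrows have coefficient $1$. The following pairs span a contractible substructure, which we discard:

- $y^2\to x^{12}$ and $y^{23}\to x^{123}$, for each chord $x\xrightarrow{1}y$;
- $x'^{\,3}\to x^{123}$, for each chord $x\xrightarrow{12}x'$;
- $x^3\to y^{23}$, for each chord $y\xrightarrow{2}x$.

For each $y$, let $u\xrightarrow{J3}y$ be the chord ending at $y$ on side $3$, where $J\in\{\varnothing,2,12\}$. Put $t_y=u^{J3}$, $\hat y=u^J$ and $\hat x=x^1$. Cancel the following arrows:

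- $y^\varnothing\to t_y$, for each $y$;
- $x'^{\,\varnothing}\to x^{12}$, for each chord $x\xrightarrow{12}x'$;
- $x^\varnothing\to y^2$, for each chord $y\xrightarrow{2}x$.

Only the generators $\hat x$ and $\hat y$ survive. Each chord gives one zigzag between them.

| Chord | Zigzag | Product |
|---|---|---|
| $x\xrightarrow{1}y$ | $\hat y\xrightarrow{\rho_1}t_y\leftarrow y^\varnothing\to\hat x$ | $\rho_1$ |
| $y\xrightarrow{23}y'$ | $\hat y\xrightarrow{\rho_1}t_y\leftarrow y^\varnothing\xrightarrow{\rho_2}\hat y'$ | $\rho_{12}$ |
| $y\xrightarrow{2}x$ | $\hat y\xrightarrow{\rho_1}t_y\leftarrow y^\varnothing\xrightarrow{\rho_2}y^2\leftarrow x^\varnothing\xrightarrow{\rho_3}\hat x$ | $\rho_{123}$ |
| $x\xrightarrow{123}y$ | $\hat x\xrightarrow{\rho_2}\hat y$ | $\rho_2$ |
| $x\xrightarrow{12}x'$ | $\hat x\xrightarrow{\rho_2}x^{12}\leftarrow x'^{\,\varnothing}\xrightarrow{\rho_3}\hat x'$ | $\rho_{23}$ |
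| $x\xrightarrow{3}y$ | $\hat y\xrightarrow{\rho_3}\hat x$ | $\rho_3$ |

These are the arrows of $N(\tau\gamma^*)$. The only other zigzag with nonzero product is
$$\hat y=x^\varnothing\xrightarrow{\rho_{123}}t_{y'}\leftarrow y'^{\,\varnothing}\to\hat x'.$$
It occurs for each sequence of chords $y\xleftarrow{3}x\xrightarrow{123}y'\xleftarrow{1}x'$. By the table, it is the term $D_1D_2D_3$. ∎

Call a curve *peripheral* if it is homotopic to a power of the loop around the puncture.

**Lemma A.3.** *If $\gamma$ has no peripheral component, then $\Theta N(\gamma)\cong N(\gamma)$.*

*Proof.* Consider the chords labelled $1$, $2$, $3$ and $123$, and reverse the direction of those labelled $123$. A *spiral* is a maximal directed path $v_0\to\dots\to v_n$ of such chords. Its labels repeat the pattern $3,2,1,123$. It is finite because no component is peripheral, and its interior crossings lie on no other spiral.

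Trivialize $L$ along the spiral, and write $v_k$ also for the fibre at $v_k$. Let $\nu$ be the shift $v_k\mapsto v_{k+4}$, with $v_k=0$ for $k>n$. Let $m_k$ be the number of labels $123$ among the first $k$ chords, and put
$$u_k=(1+\nu)^{-m_k}v_k.$$
Then $u_0=v_0$ and $u_n=v_n$. So replacing $v_k$ by $u_k$ on all spirals gives new decompositions of $V_0$ and $V_1$. We check the hypothesis of Lemma 3.3 for these decompositions and the structure $\Theta N(\gamma)$.

Chords labelled $12$ or $23$ are unaffected, since $\Theta$ changes only $R_{03}$ and the fibres at their ends have not moved.

Suppose that $v_{k-1}\to v_k$ has label $I\in\{1,2,3\}$. The relation for this chord is the graph of $D_I$. We have $m_k=m_{k-1}$, and $D_I\nu^jv_{k-1}=\nu^jv_k$ for all $j$ by maximality of the spiral. Hence $D_Iu_{k-1}=u_k$.

Finally, suppose that the label is $123$. The relation $R_{03}$ contains $(a,(D_{123}+D_1D_2D_3)a)$ whenever $a$ is a sum of tails of chords labelled $123$, and $u_k$ is such a sum. Up to a term in $v_n$,
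$$(D_{123}+D_1D_2D_3)u_k=(1+\nu)^{1-m_k}v_{k-1}=u_{k-1}.$$
A term in $v_n$ can occur only if $n\equiv k-1\pmod 4$. In that case, by maximality, $v_n$ is the head of a chord labelled $3$ or $23$, so $(0,v_n)\in R_{03}$. Hence $(u_k,u_{k-1})\in R_{03}$, and Lemma 3.3 applies. ∎

*Proof of Proposition A.1.* Let $\gamma=\widehat{HF}(M)$. The reflection in (B1) composed with $\tau$ is $E$. So (A.1) and Lemma A.2 give $N(\gamma)\simeq\Theta N(E\gamma)$.

The operation $\Theta$ acts on each component separately. By Lemma A.3 it does not change the non-peripheral part. On the peripheral circle it changes only the transport along the chord labelled $123$. That map remains invertible because $W$ is acyclic, so the result is again a peripheral multicurve.

By Theorem 1.4, the non-peripheral parts of $\gamma$ and $E\gamma$ agree. The peripheral parts also agree, since $E$ preserves the oriented loop around the puncture. ∎
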